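\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title[A short proof of a curvature estimate]{A short proof of the curvature estimate for semi-convex solutions of Hessian equations in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lu's curvature estimate for semi-convex, star-shaped solutions of $\sigma_k(\kappa)=f(X,\nu)$ in hyperbolic space. The third order terms are controlled by a single inequality, which holds on the whole G\aa rding cone and follows from the concavity of $\ln\sigma_k$ and Newton's inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a priori curvature bounds for hypersurfaces $M\subset\mathbb{H}^{n+1}$ that solve
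\begin{align}\label{Equation}
\sigma_k(\kappa(X))=f(X,\nu(X)),\quad X\in M.
\end{align}
Here $1\leq k\leq n$, $\nu$ is the outer unit normal, and $\sigma_k(\kappa)$ is the elementary symmetric polynomial of degree $k$ in the principal curvatures $\kappa_1\geq\cdots\geq\kappa_n$. Particular choices of $f$ give the Minkowski problem and the problems of prescribing a Weingarten curvature \cite{CNS86,GG} or a curvature measure \cite{GLL}.

In $\mathbb{R}^{n+1}$, Guan, Ren and Wang \cite{GRW} proved the estimate with general $f$ for convex solutions, and for all admissible solutions when $k=2$. Chu \cite{Chu} simplified the convex case. The extension to semi-convex solutions was noted in \cite{GRW}, and Zhang \cite{Zhang} derived it from a new concavity inequality. Admissible solutions were treated by Ren and Wang \cite{RW1,RW2} for $k=n-1,n-2$, see also \cite{LT}, and recently by Yan \cite{Yan} for $2k\geq n$ and by Yang \cite{Yang} for $2k>n$. For the equation $\sigma_k(D^2v)=f(x,v,Dv)$ on Euclidean domains, Ren, Wang and Yin \cite{RWY} have now covered every $k$.

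In $\mathbb{H}^{n+1}$, the case $f=f(X)$ is due to Jin and Li \cite{JL}. For general $f$, Spruck and Xiao \cite{SX} settled $k=2$, and Chen, Li and Wang \cite{CLW} settled $k=n-1$ and the convex case. Lu \cite{Lu} then obtained the estimate for semi-convex solutions and all $k$. Our purpose is to give a simpler proof of this last result.

\medskip

A hypersurface is called admissible if $\kappa$ lies everywhere in the cone
\begin{align*}
\Gamma_k=\{\lambda\in\mathbb{R}^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\},
\end{align*}
and semi-convex if $\kappa_n\geq -K$ everywhere for some constant $K$. We always take $K\geq1$. It is strictly star-shaped if its support function $u$, defined in Section 2, is positive. As usual, dependence on $\|M\|_{C^1}$ means dependence on an upper bound for the distance to the origin and a positive lower bound for $u$. Hypersurfaces are of class $C^4$.

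\begin{theo}[Lu \cite{Lu}]\label{Main}
Let $M\subset\mathbb{H}^{n+1}$ be a closed, strictly star-shaped, admissible solution of \eqref{Equation} with $\kappa_n\geq-K$. Suppose that $f$ is positive and $C^2$ on a neighbourhood of the unit normal bundle of $M$ in $\mathbb{H}^{n+1}\times\mathbb{S}^n$. Then
\begin{align*}
\max_{X\in M;\,1\leq i\leq n}|\kappa_i(X)|\leq e^{CK^2}
\end{align*}
for a constant $C=C(n,k,\|M\|_{C^1},\inf f,\|f\|_{C^2})$.
\end{theo}

This is the main theorem of \cite{Lu}, Theorem 1.1 there. The bound proved in \cite{Lu} also depends on $K$, although the statement leaves this implicit; compare the introduction of \cite{Yang}. We display the dependence because it costs nothing.

\medskip

The difficulty in all these estimates is a negative multiple of $h_{111}^2$, which appears when $\ln\kappa_1$ is differentiated twice. In \cite{Lu}, following \cite{GRW}, it is handled by comparing $\sigma_k$ with a lower $\sigma_l$. The comparison requires a gap $\kappa_l\geq\delta\kappa_1$, $\kappa_{l+1}\leq\delta'\kappa_1$, so one has to search for $l$ through a hierarchy of small constants. The inequalities of Zhang \cite{Zhang}, Hong and Zhang \cite{HZ}, and Dong, Xu and Zhang \cite{DXZ} remove the bad term completely under semi-convexity assumptions, but their proofs are long. The last of them is also an input to \cite{RWY}.

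We observe that the bad term is easy to remove up to a remainder with coefficient $\kappa_k^2\sigma_{k-1}$. One applies the concavity of $\ln\sigma_k$ to the vector $(h_{111},\dots,h_{nn1})$ \emph{after changing its first entry}, and completes squares. The result is Lemma \ref{Concavity}, which holds at every point of $\Gamma_k$. It uses no Hessian quotients, eigenvalue gaps or small parameters. Semi-convexity bounds $\kappa_k$, and the maximum principle then closes with no division into cases. We also use the length $|h(e_1)|$ as a differentiable substitute for $\kappa_1$, so the multiplicity of $\kappa_1$ plays no role and the viscosity lemma of \cite{BCD} is not needed.

Several ingredients are borrowed. The test function is a minor variant of Lu's. The bound for $\kappa_k$, and the use of the weight $\alpha\Phi$ to absorb errors of size $\sigma_{k-1}$, also come from \cite{Lu}; see \cite{SX} for such a weight when $k=2$. The identity in \eqref{Newton-step} appears in \cite{GRW}, and it is combined with the quantitative Newton inequality in \cite{RWY,Yang}.

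\medskip

Section 2 contains standard facts about $\sigma_k$ and about hypersurfaces. The concavity inequality is proved in Section 3, and Theorem \ref{Main} in Section 4.

\section{Preliminaries}

We write $(\lambda|i)$ and $(\lambda|ij)$ for the vector $\lambda$ with the indicated entries removed. By convention $\sigma_0=1$, $\sigma_j=0$ if $j$ exceeds the number of variables, and $\Gamma_0$ is the whole space. We abbreviate $\sigma_j=\sigma_j(\lambda)$ and
\begin{align*}
F^{ii}=\sigma_{k-1}(\lambda|i),\qquad F^{pp,qq}=\sigma_{k-2}(\lambda|pq)\quad(p\neq q).
\end{align*}
Directly from the definitions,
\begin{gather}
\sigma_k=\lambda_1F^{11}+\sigma_k(\lambda|1),\qquad F^{pp}=\lambda_qF^{pp,qq}+\sigma_{k-1}(\lambda|pq),\label{Expand}\\
\sum_iF^{ii}\lambda_i=k\sigma_k,\qquad \sum_iF^{ii}=(n-k+1)\sigma_{k-1}.\label{Trace}
\end{gather}

The only properties of $\sigma_k$ that we quote are the following classical ones. See \cite{CNS85,Wang} for the first two and \cite{HLP} for the third.

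\begin{lemm}\label{Classical}
Let $k\geq2$.
\begin{enumerate}
\item If $\lambda\in\Gamma_k$, then $(\lambda|i)\in\Gamma_{k-1}$ for each $i$. In particular $F^{ii}>0$ and $F^{pp,qq}>0$.
\item The function $\ln\sigma_k$ is concave on $\Gamma_k$. That is, for $\lambda\in\Gamma_k$ and $\eta\in\mathbb{R}^n$,
\begin{align*}
\sum_{p\neq q}F^{pp,qq}\eta_p\eta_q\leq\frac{\left(\sum_iF^{ii}\eta_i\right)^2}{\sigma_k}.
\end{align*}
\item (Newton) Every real vector $\mu$ satisfies
\begin{align*}
\sigma_k(\mu)\sigma_{k-2}(\mu)\leq\frac{k-1}{k}\,\sigma_{k-1}(\mu)^2.
\end{align*}
\end{enumerate}
\end{lemm}

The next bounds are also familiar. We include their proof.

\begin{lemm}\label{Size}
Let $k\geq 1$, $\lambda\in\Gamma_k$ and $\lambda_1\geq\cdots\geq\lambda_n$. Then $\lambda_k>0$, and with $C=C(n)$,
\begin{enumerate}
\item $\sigma_k\leq C\lambda_k\sigma_{k-1}$ and $\lambda_1|\sigma_k(\lambda|1)|\leq C\lambda_k^2\sigma_{k-1}$;
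\item $\sigma_k\leq C\lambda_1F^{11}$;
\item if $\lambda_n\geq-K$, then $\lambda_k\leq CK+\sigma_k^{1/k}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Remove $\lambda_1,\dots,\lambda_{k-1}$ one at a time. Lemma \ref{Classical}(1) gives $\lambda_k+\cdots+\lambda_n>0$ and, for $k\geq2$,
\begin{align*}
\sigma_{k-1}\geq\lambda_1\sigma_{k-2}(\lambda|1)\geq\cdots\geq\lambda_1\cdots\lambda_{k-1}.
\end{align*}
Hence $\lambda_k>0$ and $|\lambda_i|\leq n\lambda_k$ for $i\geq k$. A product of $m$ entries with distinct indices therefore has absolute value at most $C\prod_{j=1}^m\lambda_{\min(j,k)}$. Taking $m=k$ and $m=k+1$ proves (1).

By \eqref{Expand}, (2) is clear if $\sigma_k(\lambda|1)\leq0$. Otherwise $(\lambda|1)\in\Gamma_k$, and (1) for this vector gives $\sigma_k(\lambda|1)\leq C\lambda_1F^{11}$, which again proves (2).

In (3), each negative monomial of $\sigma_k$ has a factor in $[-K,0)$. Bounding the other $k-1$ factors as above, we get $\sigma_k\geq\lambda_1\cdots\lambda_{k-1}(\lambda_k-CK)$. If $\lambda_k>CK$, this is at least $(\lambda_k-CK)^k$.
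\end{proof}

Let $r$ be the distance to the origin of $\mathbb{H}^{n+1}$, and put
\begin{align*}
\Phi=\cosh r\geq1,\qquad V=\bar\nabla\Phi=\sinh r\,\partial_r,\qquad u=\langle V,\nu\rangle.
\end{align*}
Let $h$ be the second fundamental form of $M$. Additional subscripts denote covariant derivatives in an orthonormal frame. By the Codazzi equation, $h_{ijl}$ is symmetric in its three indices. The formulas below hold at any point where $h_{ij}=\kappa_i\delta_{ij}$.

From $\bar\nabla V=\Phi\,\mathrm{Id}$ and the Gauss and Weingarten formulas,
\begin{align}\label{Support}
\Phi_{ii}=\Phi-u\kappa_i,\qquad u_i=\kappa_i\Phi_i,\qquad u_{ii}=\sum_lh_{iil}\Phi_l+\Phi\kappa_i-u\kappa_i^2.
\end{align}
The Ricci identity and the Gauss equation give
\begin{align}\label{Commute}
h_{11ii}=h_{ii11}+(\kappa_1-\kappa_i)(\kappa_1\kappa_i-1).
\end{align}
Finally, $\sigma_k(\kappa)$ is the sum of the principal $k\times k$ minors of $(h_{ij})$. So for $k\geq 2$, differentiation of \eqref{Equation} yields
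\begin{align}\label{Differentiate}
\begin{split}
\sum_iF^{ii}h_{iil}&=f_l,\\
\sum_iF^{ii}h_{ii11}&=f_{11}+\sum_{p\neq q}F^{pp,qq}\left(h_{pq1}^2-h_{pp1}h_{qq1}\right),
\end{split}
\end{align}
where $f_l$ and $f_{11}$ are derivatives of the function $X\mapsto f(X,\nu(X))$ on $M$.

\section{A concavity inequality with remainder}

The following lemma is the main step of the proof.

\begin{lemm}\label{Concavity}
Let $2\leq k\leq n$, $\lambda\in\Gamma_k$ and $\lambda_1\geq\cdots\geq\lambda_n$. With $C=C(n)$, every $\xi\in\mathbb{R}^n$ satisfies
\begin{align}\label{Concavity-ineq}
\begin{split}
&-\sum_{p\neq q}F^{pp,qq}\xi_p\xi_q+\sum_{i>1}\frac{F^{ii}\xi_i^2}{\lambda_1}-\frac{F^{11}\xi_1^2}{\lambda_1}\\
&\qquad\geq-C\,\frac{\left(\sum_iF^{ii}\xi_i\right)^2}{\sigma_k}-C\,\frac{\lambda_k^2\sigma_{k-1}}{\lambda_1^3}\,\xi_1^2.
\end{split}
\end{align}
\end{lemm}

\begin{proof}
Each term is homogeneous of degree $k-2$ in $\lambda$, so we take $\lambda_1=1$. Set
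\begin{align*}
D=\sum_iF^{ii}\xi_i,\quad \theta=\frac{\sigma_k}{F^{11}},\quad \beta=\sigma_k(\lambda|1),\quad b_i=\sigma_{k-1}(\lambda|1i)\quad(i>1).
\end{align*}
By \eqref{Expand} and Lemma \ref{Size},
\begin{align}\label{Relations}
\sigma_k=F^{11}+\beta,\quad F^{ii}=F^{11,ii}+b_i,\quad 0<\theta\leq C,\quad |\beta|\leq C\lambda_k^2\sigma_{k-1}.
\end{align}

Apply Lemma \ref{Classical}(2) to $\eta=(\xi_1-\theta\xi_1,\xi_2,\dots,\xi_n)$:
\begin{align*}
\sum_{p\neq q}F^{pp,qq}\xi_p\xi_q-2\theta\xi_1\sum_{i>1}F^{11,ii}\xi_i\leq\frac{(D-\sigma_k\xi_1)^2}{\sigma_k}.
\end{align*}
Since $\sum_{i>1}F^{11,ii}\xi_i=D-F^{11}\xi_1-\sum_{i>1}b_i\xi_i$, this says
\begin{align*}
-\sum_{p\neq q}F^{pp,qq}\xi_p\xi_q\geq\sigma_k\xi_1^2-\frac{D^2}{\sigma_k}-2(\theta-1)D\xi_1+2\theta\xi_1\sum_{i>1}b_i\xi_i.
\end{align*}
The mixed terms satisfy
\begin{align*}
2|(\theta-1)D\xi_1|&\leq|\theta-1|\left(F^{11}\xi_1^2+\frac{D^2}{F^{11}}\right)=|\beta|\xi_1^2+\theta|\theta-1|\frac{D^2}{\sigma_k},\\
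2|\theta\xi_1b_i\xi_i|&\leq F^{ii}\xi_i^2+\theta^2\frac{b_i^2}{F^{ii}}\xi_1^2.
\end{align*}
Hence the left side of \eqref{Concavity-ineq} is at least
\begin{align*}
-C\frac{D^2}{\sigma_k}-\left(2|\beta|+\theta^2\sum_{i>1}\frac{b_i^2}{F^{ii}}\right)\xi_1^2.
\end{align*}
By \eqref{Relations}, it remains to show that $b_i^2/F^{ii}\leq C\lambda_k^2\sigma_{k-1}$ for $i>1$.

We first note the one-sided bound $b_i\leq C\lambda_kF^{ii}$. Indeed, if $b_i>0$, then $(\lambda|1i)$ lies in $\Gamma_{k-1}$ and its $(k-1)$-th largest entry is at most $\lambda_k$. Lemma \ref{Size}(1) for this vector gives $b_i\leq C\lambda_kF^{11,ii}\leq C\lambda_kF^{ii}$.

Next, expand $F^{11}$, $F^{ii}$ and $\sigma_k$ in the two variables $\lambda_1,\lambda_i$. With Newton's inequality we obtain
\begin{align}\label{Newton-step}
F^{11}F^{ii}-\sigma_kF^{11,ii}=b_i^2-\sigma_k(\lambda|1i)\sigma_{k-2}(\lambda|1i)\geq\frac{b_i^2}{k}.
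\end{align}
By \eqref{Relations}, the left side equals $\sigma_kb_i-\beta F^{ii}$. Dividing by $F^{ii}$ and using Lemma \ref{Size}(1) once more,
\[
\frac{b_i^2}{kF^{ii}}\leq C\lambda_k\sigma_k+|\beta|\leq C\lambda_k^2\sigma_{k-1}.\qedhere
\]
\end{proof}

\section{Curvature estimate for general right-hand side}

As in \cite{Lu}, we allow a boundary. Theorem \ref{Main} is the case $\partial M=\emptyset$ of the next statement, in which the boundary term is then omitted.

\begin{theo}\label{Boundary}
Let $M$ be compact, possibly with boundary, and let the other hypotheses of Theorem \ref{Main} hold. Then
\begin{align*}
\max_{X\in M;\,1\leq i\leq n}|\kappa_i(X)|\leq e^{CK^2}\left(1+\max_{X\in\partial M;\,1\leq i\leq n}|\kappa_i(X)|\right)
\end{align*}
for a constant $C=C(n,k,\|M\|_{C^1},\inf f,\|f\|_{C^2})$.
\end{theo}

\begin{proof}
If $k=1$, then $-K\leq\kappa_i\leq f+(n-1)K$ and we are done. Let $k\geq2$, and let $X_0$ be a maximum point of
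\begin{align*}
Q=\ln\max_i|\kappa_i|-Nu+\alpha\Phi.
\end{align*}
The constants $N\geq\max\{1,2/\min u\}$ and $\alpha\geq\max\{N,K\}$ will be fixed at the end, with $\alpha\leq CK^2$. Throughout, $C$ depends only on the data in the statement, and not on $K$, $N$ or $\alpha$.

From $Q\leq Q(X_0)$ we get $\max_i|\kappa_i|\leq e^{C\alpha}\max_i|\kappa_i(X_0)|$ on $M$. So it suffices to prove $\max_i|\kappa_i(X_0)|\leq C\alpha$ when $X_0$ is an interior point. We may suppose that this maximum exceeds $\alpha$. Since $\kappa_n\geq-K\geq-\alpha$, at $X_0$ we then have
\begin{align*}
\kappa_1=\max_i|\kappa_i|>\alpha.
\end{align*}

Take an orthonormal basis at $X_0$ with $h_{ij}=\kappa_i\delta_{ij}$, and extend it by parallel transport along the geodesics of $M$ from $X_0$. The length $|h(e_1)|=(\sum_ph_{1p}^2)^{1/2}$ is at most $\max_i|\kappa_i|$, with equality at $X_0$. Therefore
\begin{align*}
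\frac12\ln\sum_ph_{1p}^2-Nu+\alpha\Phi
\end{align*}
also has a local maximum at $X_0$. Differentiating along the geodesic in the direction $e_i$, we find at $X_0$
\begin{align}
0&=\frac{h_{11i}}{\kappa_1}-N\kappa_i\Phi_i+\alpha\Phi_i,\label{First}\\
0&\geq\frac{h_{11ii}}{\kappa_1}+\frac{1}{\kappa_1^2}\Big(\sum_{p>1}h_{1pi}^2-h_{11i}^2\Big)-Nu_{ii}+\alpha\Phi_{ii}.\label{Second}
\end{align}
Multiply \eqref{Second} by $F^{ii}$, sum over $i$, and insert \eqref{Trace}--\eqref{Differentiate}. After dropping the positive term $kf(\kappa_1+\kappa_1^{-1})$ and using $kf(N\Phi+\alpha u)\leq C\alpha$, we obtain
\begin{align}\label{Summed}
\begin{split}
0\geq{}&T+\frac{f_{11}}{\kappa_1}-N\sum_lf_l\Phi_l\\
&+(Nu-1)\sum_iF^{ii}\kappa_i^2+(\alpha\Phi-1)\sum_iF^{ii}-C\alpha,
\end{split}
\end{align}
where
\begin{align*}
T=\frac{1}{\kappa_1}\sum_{p\neq q}F^{pp,qq}\left(h_{pq1}^2-h_{pp1}h_{qq1}\right)+\frac{1}{\kappa_1^2}\sum_iF^{ii}\Big(\sum_{p>1}h_{1pi}^2-h_{11i}^2\Big).
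\end{align*}

We first estimate the derivatives of $f$. Put $a_l=(d_\nu f)(e_l)$. The chain rule and the Codazzi equation give
\begin{align*}
|f_l-\kappa_la_l|\leq C,\qquad \Big|f_{11}-\sum_la_lh_{11l}\Big|\leq C\kappa_1^2.
\end{align*}
Thus, by \eqref{First},
\begin{align}\label{Drift}
\begin{split}
\frac{f_{11}}{\kappa_1}-N\sum_lf_l\Phi_l&\geq\sum_la_l\left(\frac{h_{11l}}{\kappa_1}-N\kappa_l\Phi_l\right)-C\kappa_1-CN\\
&\geq-C\kappa_1-C\alpha.
\end{split}
\end{align}

We turn to $T$. For $i>1$, the Codazzi equation and \eqref{Expand} show that the total coefficient of $h_{11i}^2$ in $\kappa_1^2T$ is
\begin{align*}
2\kappa_1F^{11,ii}+F^{11}-F^{ii}=(\kappa_1+\kappa_i)F^{11,ii}\geq0.
\end{align*}
The squares $h_{1pq}^2$ with $1,p,q$ distinct have positive coefficients as well. Discard these two groups, and write $\xi_i=h_{ii1}$. What is left is
\begin{align*}
\kappa_1T\geq-\sum_{p\neq q}F^{pp,qq}\xi_p\xi_q+\sum_{i>1}\frac{F^{ii}\xi_i^2}{\kappa_1}-\frac{F^{11}\xi_1^2}{\kappa_1}.
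\end{align*}
By \eqref{Differentiate}, by \eqref{First} with $\alpha<\kappa_1$, and by Lemma \ref{Size}(3), respectively,
\begin{align*}
\Big|\sum_iF^{ii}\xi_i\Big|=|f_1|\leq C\kappa_1,\qquad |\xi_1|\leq CN\kappa_1^2,\qquad 0<\kappa_k\leq CK.
\end{align*}
Lemma \ref{Concavity} now gives
\begin{align}\label{Third}
T\geq-C\kappa_1-CN^2K^2\sigma_{k-1}.
\end{align}

Finally, since $Nu\geq2$ and $\Phi\geq1$, Lemma \ref{Size}(2) and \eqref{Trace} imply
\begin{align*}
(Nu-1)\sum_iF^{ii}\kappa_i^2&\geq\frac{Nu}{2}F^{11}\kappa_1^2\geq\frac{N}{C}\kappa_1,\\
(\alpha\Phi-1)\sum_iF^{ii}&\geq(\alpha-1)\sigma_{k-1}.
\end{align*}
Together with \eqref{Drift} and \eqref{Third}, these turn \eqref{Summed} into
\begin{align*}
0\geq\left(\frac{N}{C_0}-C_0\right)\kappa_1+\left(\alpha-1-C_0N^2K^2\right)\sigma_{k-1}-C_0\alpha,
\end{align*}
where $C_0\geq1$ depends only on the data. Choose
\begin{align*}
N=\max\{C_0(C_0+1),\,2/\min u\},\qquad \alpha=1+C_0N^2K^2.
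\end{align*}
Then $\kappa_1\leq C_0\alpha$ at $X_0$, as required.
\end{proof}

\begin{rema}
The argument also gives the semi-convex estimate of \cite{GRW,Zhang} in $\mathbb{R}^{n+1}$. There one takes $\Phi=|X|^2/2$. The undifferentiated $\Phi$ in \eqref{Support} is replaced by $1$, and the term $-1$ in \eqref{Commute} is absent.
\end{rema}

\end{document}
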